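\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Diophantine tuples in linear recurrences]{Diophantine tuples in linear recurrence sequences: finiteness and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Diophantine $m$-tuple with values in a linear recurrence sequence $(u_n)$ is a set of $m$ positive integers such that the product of any two of them plus $1$ is a term of the sequence. Finiteness theorems for such tuples have been published for binary recurrences and for recurrences of Pisot type. We treat recurrences with arbitrary characteristic roots. We prove that a non-degenerate recurrence has only finitely many Diophantine quadruples, unless $u_n=1+p(n)g^n$ for all even or for all odd $n$. This is false for triples. For simple non-degenerate recurrences of order at least three with a dominant root, we give an algorithm that finds all infinite families of triples. Without non-degeneracy no such solution is possible: for a fixed $m$ and a fixed recurrence relation, both the existence and the finiteness of Diophantine $m$-tuples are undecidable.
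\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Diophantus of Alexandria looked for sets of numbers in which the product of any two is one less than a square. In positive integers there are infinitely many such sets with four elements, the first being Fermat's $\{1,3,8,120\}$. Dujella \cite{Du} showed that there are only finitely many with five elements, and He, Togb\'e and Ziegler \cite{HTZ} showed that there are none.

The squares satisfy a linear recurrence, and they may be replaced by any other linear recurrence sequence of integers $(u_n)_{n\ge0}$. A \emph{Diophantine $m$-tuple with values in $(u_n)$} is a set of $m$ positive integers $\{a_1,\dots,a_m\}$ such that
$$
a_ia_j+1\in\{u_n: n\ge0\}\qquad\text{for } 1\le i<j\le m.
$$
One wants to know how large $m$ can be, and for which sequences and which $m$ there are infinitely many tuples. Fuchs, Luca and Szalay \cite{FLS} began this study with a finiteness theorem for triples in binary recurrences. Luca and Szalay \cite{LS1,LS2} determined the triples for the Fibonacci and Lucas numbers.

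In higher order, finiteness of the set of triples was proved for the Tribonacci numbers in \cite{FHILS} and for the $k$-generalized Fibonacci numbers in \cite{FHLS}. G\'omez Ruiz and Luca \cite{GL1,GL2} ruled out quadruples in these sequences. Fuchs, Hutle and Luca \cite{FHL} then treated triples in recurrences of Pisot type, whose characteristic polynomial is the minimal polynomial of a Pisot number. They obtained finiteness under side conditions on the order or on the leading coefficient. A function field analogue is due to Fuchs and Heintze \cite{FH}. All of these results need simple characteristic roots, one of which is dominant.

The present paper considers the problem for linear recurrences in general. Recall that a recurrence is \emph{non-degenerate} if no quotient of two distinct characteristic roots is a root of unity. It is \emph{simple} if its roots are simple, and it has a \emph{dominant root} if one root is larger in modulus than all the others. For recurrences with at least three distinct roots we show the following.
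\begin{itemize}
\item A non-degenerate recurrence has only finitely many quadruples.
\item If it is also simple, then the size of a tuple is bounded in terms of the order alone.
\item If it has a dominant root as well, then all infinite families of triples can be computed.
\end{itemize}
When degenerate recurrences are allowed, we show that no algorithm decides the existence or the finiteness of $m$-tuples, for a suitable fixed $m$.

Triples really do behave differently from quadruples. Let $F_n$ be the $n$th Fibonacci number. The sequence $u_n=F_n^2$ has characteristic polynomial $(X+1)(X^2-3X+1)$, so it is simple, non-degenerate and has a dominant root. The classical identities (see \cite{HB})
$$
F_{2n}F_{2n+2}+1=F_{2n+1}^2,\qquad F_{2n}F_{2n+4}+1=F_{2n+2}^2
$$
show that $\{F_{2n},F_{2n+2},F_{2n+4}\}$ is a triple with values in $(u_n)$ for every $n\ge1$.

For quadruples we use only the equality of the three products $(a_1a_2)(a_3a_4)$, $(a_1a_3)(a_2a_4)$ and $(a_1a_4)(a_2a_3)$. We split these equations by means of the Subspace theorem, in the manner of Laurent \cite{La}, and compare the second terms of the two sides. For triples we keep the strategy of \cite{FHL}, which is to put the indices on a line and derive a functional identity. Levin's gcd theorem \cite{Le} replaces the series expansion used there. The new step is to restrict the identity to an edge of a Newton polytope, which bounds the line effectively. For the undecidability we encode Hilbert's tenth problem in the $2$-adic and $3$-adic valuations of the elements of a tuple.

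\section{The results}\label{sec:results}

Throughout, $(u_n)_{n\ge0}$ is a sequence of integers satisfying a monic linear recurrence with integer coefficients, the last of which is non-zero. Its order and its roots are those of the shortest such recurrence. We call $(u_n)$ \emph{exceptional} if there are $p\in\Q[X]$ and $g\in\Z$ such that
$$
u_n=1+p(n)g^n\qquad\text{for all even $n$ or for all odd $n$.}
$$
A non-degenerate sequence with two distinct roots other than $\pm1$ is never exceptional. Every non-degenerate sequence with at least three distinct roots has two such roots.

\begin{theorem}\label{th:quad}
Let $(u_n)$ be non-degenerate and not exceptional. Then there are only finitely many Diophantine quadruples with values in $(u_n)$.
\end{theorem}

Repeated roots are allowed here, and no dominant root is needed. The sequences $n^2$ and $2^n+1$ show that some exceptions must be made, and $F_n^2$ shows that ``quadruples'' cannot be replaced by ``triples''. The proof occupies Sections \ref{sec:lemmas} and \ref{sec:quad}.

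The next theorem deals with triples, that is, with the system
\begin{equation}\label{eq:triple}
ab+1=u_{x_1},\qquad ac+1=u_{x_2},\qquad bc+1=u_{x_3}.
\end{equation}

\begin{theorem}\label{th:triple}
Let $(u_n)$ be simple and non-degenerate, with at least two roots other than $\pm1$.
\begin{itemize}
\item[(i)] One can compute a finite, possibly empty, list of lines $n\mapsto(x_1(n),x_2(n),x_3(n))$, given by increasing affine functions with integer coefficients, with the following properties. For all but finitely many Diophantine triples, the indices in \eqref{eq:triple} lie on one of the lines. On each line, each of the three sequences $u_{x_i(n)}-1$ divides the product of the other two in the ring of linear recurrences.
\item[(ii)] Suppose that $(u_n)$ has a dominant root. Then one can compute a finite, possibly empty, list of triples $(A,B,C)$ of integer linear recurrences with the following properties. For each of them, the sets $\{A(n),B(n),C(n)\}$ with $n\ge0$ form an infinite family of Diophantine triples with values in $(u_n)$. All but finitely many Diophantine triples with values in $(u_n)$ belong to one of these families. In particular, it is decidable whether there are infinitely many triples.
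\end{itemize}
\end{theorem}

Part (i) is proved in Section \ref{sec:lines} and part (ii) in Section \ref{sec:dominant}. The condition on the roots holds whenever the order is at least three. It cannot simply be dropped: the binary recurrence $u_n=(2^n-(-1)^n)/3$ has the triples $\{1,2,u_{2n+1}-1\}$, $n\ge2$, for which $x_1$ is constant. Without a dominant root, an empty list in (i) still proves finiteness, but we do not obtain a decision procedure.

Neither theorem bounds the finitely many tuples that it leaves over. The number of elements of a tuple, however, can be bounded explicitly and uniformly.

\begin{theorem}\label{th:size}
Let $(u_n)$ be simple and non-degenerate of order $d$, with at least two roots other than $\pm1$. Then every Diophantine $m$-tuple with values in $(u_n)$ satisfies
$$
m\le(16d+16)^{288(d+1)^5}.
$$
\end{theorem}

The bound has to depend on $d$, because $d$ initial values can be prescribed. The proof, in Section \ref{sec:size}, follows the approach of Schlickewei and Schmidt \cite{SS} to common terms of two recurrences.

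Non-degeneracy is usually a harmless assumption, since every recurrence splits into non-degenerate ones along arithmetic progressions. Our last theorem shows that for Diophantine tuples it is essential.

\begin{theorem}\label{th:undec}
There is an integer $m_0$ with the following property. Let $m\ge m_0$ and $N=\binom m2$, and consider the integer sequences satisfying the recurrence with characteristic polynomial
\begin{equation}\label{eq:charpoly}
(X^N-1)^3(X^N-4)^5(X^N-36)(X^N-144)(X^N-576).
\end{equation}
No algorithm decides from the initial values whether such a sequence has a Diophantine $m$-tuple, and no algorithm decides whether it has infinitely many.
\end{theorem}

Consequently the smallest $m$-tuple, when there is one, has no computable bound in terms of the initial values. Theorem \ref{th:undec} is proved in Section \ref{sec:undec}.

\section{Some auxiliary lemmas}\label{sec:lemmas}

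In Sections \ref{sec:lemmas}--\ref{sec:size} the sequence $(u_n)$ is non-degenerate, and $K\subset\C$ is the field generated by its roots. The roots are algebraic integers and are permuted by the Galois group. Hence at most one of them is a root of unity, and that one is $\pm1$. We can therefore write
\begin{equation}\label{eq:binet}
f(n):=u_n-1=\sum_{i=1}^kp_i(n)\alpha_i^n+\kappa(n),\qquad \kappa(n)=p_0(n)\varepsilon^n-1.
\end{equation}
Here $\varepsilon=\pm1$, no $\alpha_i$ is a root of unity, $p_1,\dots,p_k\in K[X]$ are non-zero, and $p_0\in\Q[X]$ may be zero. If $(u_n)$ is not exceptional, then either $k\ge2$, or $k=1$ and $\kappa(n)\ne0$ for all large $n$.

Let $\Gamma\subset K^*$ be a finitely generated group containing $-1$ and the $\alpha_i$. Put $V=\Gamma\otimes\R$, written additively, and let $e:\Gamma\to V$ be the natural map. The logarithmic Weil height $h$ extends to a norm $\|\cdot\|$ on $V$. The vectors $e_0=0$ and $e_i=e(\alpha_i)$, $1\le i\le k$, are distinct.

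We will work with infinite sequences of solutions, along which a parameter $t$ tends to infinity. We do not show the running index, and we freely pass to subsequences. A sequence $c$ in $K$ is \emph{small} if $h(c)=o(t)$. Sums, products and quotients of small sequences are small. A \emph{term of degree} $\omega\in V$ is a sequence $c\gamma$, where $c$ is small, $\gamma$ is a sequence in $\Gamma$, and $e(\gamma)/t\to\omega$. A non-zero term of degree $\omega$ has height $(\|\omega\|+o(1))t$. Degrees add under multiplication, so the degree of a non-zero term is well defined. In a finite sum of terms, the sum of those of degree $\omega$ is called the \emph{component} of degree $\omega$.

\begin{lemma}\label{le:graded}
If two finite sums of terms are equal, then from some point on their components of each degree are equal.
\end{lemma}

\begin{proof}
We use the following consequence of the Subspace theorem \cite[Theorem 1]{Ev}. Let $S$ be a finite set of places of $K$ containing the infinite ones, and let $H$ be the multiplicative height. Then there are only finitely many points $X=(X_0:\dots:X_n)$ with $S$-integral coordinates such that $X_0+\dots+X_n=0$, no non-empty proper subsum vanishes, and
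$$
\prod_{i=0}^n\prod_{v\in S}|X_i|_v\le H(X)^{1/2}.
$$
Move all terms to one side and split the non-zero ones into minimal vanishing subsums. If the lemma fails, then infinitely often the same minimal subsum contains two terms of different degrees. The point $X$ formed by its terms then has $\log H(X)\gg t$. Choose $S$ so that $\Gamma$ consists of $S$-units, and multiply by a common denominator of the small factors. The double product is then $e^{o(t)}$. This contradicts the finiteness statement.
\end{proof}

For a sequence of indices $x$ we write $\rho_x=\lim x/t$, when the limit exists. Then \eqref{eq:binet} expresses $f(x)$ as a sum of terms of degrees $\rho_xe_i$.

We call a function $E(n)=R(n)\gamma^n$ \emph{regular} if $\gamma\in K^*$ is not a root of unity, and $R(n)$ is given for even and for odd $n$ by two non-zero rational functions over $K$ whose quotient tends to $1$ at infinity.

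\begin{lemma}\label{le:regular}
Let $E$ be regular, and let $x,y,z,w$ be sequences of indices with $\rho_x=\rho_y=\rho_z=\rho_w>0$. From some point on, the following hold.
\begin{itemize}
\item[(a)] If $E(x)=\pm E(y)$, then $x=y$ and the sign is $+$.
\item[(b)] If $E(x)+E(w)=E(y)+E(z)$ and $x+w=y+z$, then $x\in\{y,z\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The values of $R$ at the four indices are non-zero and have height $O(\log t)$. If two indices differ by $O(\log t)$, then the quotient of the two values is $1+O(t^{-1}\log t)$. There is a constant $C$ such that
\begin{equation}\label{eq:baker}
|1\pm\gamma^j|\ge(2j)^{-C}\max(1,|\gamma|)^j\qquad\text{for } j\ge1.
\end{equation}
This is clear if $|\gamma|\ne1$, and otherwise it is Baker's theorem \cite[Theorem 3.1]{Ba}.

(a) Suppose that $j=y-x>0$. Taking heights in $\gamma^j=\pm R(x)/R(y)$ gives $j\ll\log t$. Hence $|1\mp\gamma^j|\ll t^{-1}\log t$, against \eqref{eq:baker}. By symmetry $x=y$, and the sign is $+$ because $E(x)\ne0$.

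(b) If the claim fails, we may assume by symmetry that $x<y\le z<w$. With $j=y-x=w-z$ and $j'=z-x\ge j$ we have
\begin{equation}\label{eq:four}
R(x)-R(y)\gamma^j=\gamma^{j'}\bigl(R(z)-R(w)\gamma^j\bigr).
\end{equation}
At a place $v$ with $|\gamma|_v<1$ this gives $t^{-O(1)}\le|R(x)|_v\le t^{O(1)}|\gamma|_v^j$, so $j\ll\log t$. Both sides of \eqref{eq:four} are non-zero by (a), so taking heights gives $j'\ll\log t$. On dividing \eqref{eq:four} by $R(x)$ we now get
$$
|(1-\gamma^j)(1-\gamma^{j'})|\ll\frac{\log t}{t}\max(1,|\gamma|)^{j+j'},
$$
again contradicting \eqref{eq:baker}.
\end{proof}

Now fix $m\ge3$ and take an infinite sequence of distinct Diophantine $m$-tuples. Write $a_ia_j=f(x_{ij})$ and $t=\max x_{ij}$. Then $t\to\infty$, and
\begin{equation}\label{eq:distinct}
x_{ij}\ne x_{il}\qquad\text{for distinct } i,j,l,
\end{equation}
because $a_j\ne a_l$. We pass to a subsequence on which each $x_{ij}$ has constant parity, the limits $\rho_{ij}=\rho_{x_{ij}}$ exist, and each $(\log a_i)/t$ converges.

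\begin{lemma}\label{le:large}
Let $k\ge1$. Then $\rho_{ij}=0$ if and only if $a_i$ and $a_j$ are both small. In particular, some $a_l$ is not small. If $k\ge2$, then all $\rho_{ij}$ are positive.
\end{lemma}

\begin{proof}
If $\rho_{ij}=0$, then $f(x_{ij})$ is small, and so are its divisors. If $\rho_{ij}>0$, then $f(x_{ij})$ has a non-zero component of degree $\rho_{ij}e_1\ne0$, so it is not small by Lemma \ref{le:graded}. Some $\rho_{ij}$ equals $1$, so some $a_l$ is not small.

Let $k\ge2$, and suppose that $a_i$ and $a_j$ are small. With $x=x_{il}$ and $y=x_{jl}$ we have $f(x)=\lambda f(y)$, where $\lambda=a_i/a_j$ is small. Comparing the degrees of largest norm gives $\rho_x=\rho_y>0$. Then Lemma \ref{le:graded} gives $p_s(x)\alpha_s^x=\lambda p_s(y)\alpha_s^y$ for $s=1,2$. So the regular function $(p_2/p_1)(n)(\alpha_2/\alpha_1)^n$ has the same value at $x$ and $y$. This contradicts Lemma \ref{le:regular}(a) and \eqref{eq:distinct}.
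\end{proof}

\section{Finiteness of the quadruples}\label{sec:quad}

We prove Theorem \ref{th:quad}. Suppose that there are infinitely many quadruples, and keep the notation above with $m=4$. By a \emph{pair} we mean one of $(x_{12},x_{34})$, $(x_{13},x_{24})$, $(x_{14},x_{23})$, written as $(x,w)$ in such an order that $\rho_x\le\rho_w$. The product $f(x)f(w)=a_1a_2a_3a_4$ is the same for the three pairs. Indices from different pairs are distinct by \eqref{eq:distinct}.

Choose a linear form $\ell$ on $V$ with distinct values at $e_0,\dots,e_k$, and number the roots so that the largest value is $\ell(e_1)>0$. Put $L(n)=p_1(n)\alpha_1^n$. Suppose for the moment that all $\rho_{ij}$ are positive. Comparing the components on whose degree $\ell$ is largest, we find that
$$
\sigma=\rho_x+\rho_w\qquad\text{and}\qquad\Lambda=L(x)L(w)
$$
do not depend on the pair. Moreover, for two pairs $(x,w)$ and $(y,z)$,
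\begin{equation}\label{eq:sum}
\rho_x=\rho_y\quad\text{implies}\quad x+w=y+z.
\end{equation}
Indeed, in this case $\alpha_1^{x+w-y-z}=p_1(y)p_1(z)/(p_1(x)p_1(w))$ tends to $1$ under every complex embedding, while some conjugate of $\alpha_1$ has modulus greater than $1$. We put $\Pi=f(x)f(w)/\Lambda$.

\medskip

\noindent{\bf Case 1.} $k=1$.

\smallskip

Write $f=L\cdot(1+E)$ with $E=\kappa/L$. On each parity class $E$ agrees with a regular function, because $(u_n)$ is not exceptional. The term $E(x)$ has degree $-\rho_xe_1$, and among three indices two have the same parity. So Lemma \ref{le:regular}(a) gives:
\begin{itemize}
\item[$(*)$] The values of $E$ at three distinct indices with positive $\rho$ are not all equal up to sign.
\end{itemize}

Suppose that all $\rho_{ij}$ are positive. The component of $\Pi=(1+E(x))(1+E(w))$ of degree $-\sigma e_1$ is $E(x)E(w)$. Hence both the product and the sum of $E(x)$ and $E(w)$ are independent of the pair. So is the set $\{E(x),E(w)\}$, which contradicts $(*)$.

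Otherwise, by Lemma \ref{le:large}, we may assume that $a_1$ and $a_2$ are small and $a_4$ is not. As $f(x_{14})/f(x_{24})$ is small, Lemma \ref{le:graded} gives $E(x_{14})=E(x_{24})$. If $a_3$ were small, then $E(x_{34})$ would have the same value, against $(*)$. So $\rho_{13}>0$. In the equation
$$
a_1^2f(x_{34})=L(x_{13})L(x_{14})\bigl(1+E(x_{13})\bigr)\bigl(1+E(x_{14})\bigr)
$$
the left-hand side has only two non-zero components. The two middle terms on the right must therefore cancel. Hence $-E(x_{13})=E(x_{14})=E(x_{24})\ne0$, again contradicting $(*)$.

\medskip

From now on $k\ge2$, so all $\rho_{ij}$ are positive. Among $e_0,\dots,e_k$, with $e_0$ omitted if $\kappa$ is identically zero, let $e_j$ be the vector with the second largest value of $\ell$. Let $E(n)$ be the corresponding summand of \eqref{eq:binet} divided by $L(n)$.

\medskip

\noindent{\bf Case 2.} $k\ge2$, and $\ell$ can be chosen so that $E$ is regular.

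\smallskip

Take two pairs $(x,w)$ and $(y,z)$ with $\rho_x\le\rho_y$. Then $\rho_x\le\rho_y\le\rho_z\le\rho_w$, and
$$
(1+E(x)+\cdots)(1+E(w)+\cdots)=(1+E(y)+\cdots)(1+E(z)+\cdots).
$$
We compare the components of degree $\rho_x(e_j-e_1)$. Applying $\ell$ shows that the only terms of this degree are the values of $E$ at those indices whose $\rho$ equals $\rho_x$.

If $\rho_x<\rho_y$, we get $E(x)=0$, which is false. If $\rho_x=\rho_y<\rho_z$, we get $E(x)=E(y)$, against Lemma \ref{le:regular}(a). If all four limits are equal, we get $E(x)+E(w)=E(y)+E(z)$, against \eqref{eq:sum} and Lemma \ref{le:regular}(b).

\medskip

\noindent{\bf Case 3.} $k\ge2$, and no choice of $\ell$ makes $E$ regular.

\smallskip

The function $E$ is regular if $j\ne0$. We can arrange $j\ne0$ unless $k=2$ and $e_2$ is a negative multiple of $e_1$. In that situation $\alpha_1$ and $\alpha_2$ are units. They are not roots of unity, so they are conjugate real quadratic units, and we may take $|\alpha_1|\ge(1+\sqrt5)/2$. Next, $E=\kappa/L$ is regular if $\varepsilon=1$, if $p_0=0$, or if $p_0$ is non-constant. So $\kappa(n)$ depends only on the parity of $n$, and
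$$
f=L\cdot(1+E+G),\qquad G(n)=\frac{p_2(n)}{p_1(n)}\Bigl(\frac{\alpha_2}{\alpha_1}\Bigr)^n.
$$
Here $G$ is regular. On each parity class, $E$ either vanishes or agrees with a regular function.

We say that a term of degree $-\tau e_1$ has \emph{weight} $\tau$. We call a pair $(x,w)$ \emph{balanced} if $\rho_x=\rho_w$. For a balanced pair, the terms of $\Pi$ with weight in $(0,\sigma]$ are
$$
E(x)+E(w)\quad(\text{weight }\sigma/2),\qquad \frac{\kappa(x)\kappa(w)}{\Lambda}+G(x)+G(w)\quad(\text{weight }\sigma).
$$
For an unbalanced pair, with $\mu=\rho_x<\sigma/2$, they are
$$
E(x),\qquad G(x),\qquad E(w),\qquad \frac{\kappa(x)\kappa(w)}{\Lambda},
$$
of weights $\mu$, $2\mu$, $\sigma-\mu$ and $\sigma$, respectively. An unbalanced pair is of \emph{type} I if $\kappa(x)\ne0$, and of \emph{type} II if $\kappa(x)=0$. We make three observations about two different pairs $(x,w)$ and $(y,z)$.

\smallskip

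(A) \emph{If both are balanced, then one consists of even indices and the other of odd indices.} We have $x+w=y+z$ by \eqref{eq:sum}. With any other parities, $\kappa(x)\kappa(w)=\kappa(y)\kappa(z)$. Then weight $\sigma$ gives $G(x)+G(w)=G(y)+G(z)$, against Lemma \ref{le:regular}(b).

\smallskip

(B) \emph{If one is of type \textup{I}, then the other is not balanced. If both are of type \textup{I}, then $x$ and $y$ have different parities.} For a pair $(x,w)$ of type I, the non-zero component of least positive weight is $E(x)$, and its weight is less than $\sigma/2$. This gives the first claim. For two pairs of type I it gives $E(x)=E(y)$, and Lemma \ref{le:regular}(a) gives the second claim.

\smallskip

(C) \emph{If both are of type \textup{II}, then $\rho_x=\rho_y=\sigma/3$. Hence $2\sigma/3$ is the only weight in $(0,\sigma)$ at which $\Pi$ can have a non-zero component.} Suppose that $\rho_x\ne\sigma/3$. Then the component of weight $2\rho_x$ is $G(x)\ne0$. If $\rho_x=\rho_y$, we get $G(x)=G(y)$, which is impossible. So $\rho_x\ne\rho_y$, and then $2\rho_x=\sigma-\rho_y$. It follows that $\rho_y\ne\sigma/3$, and in the same way $2\rho_y=\sigma-\rho_x$. These two equations give $\rho_x=\rho_y$, a contradiction.

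\smallskip

By (A) and (B), at least one of the three pairs is of type II. So $\kappa$ vanishes on a parity class, and the component of weight $\sigma$ is zero. By (B) there is now at most one pair of type I. A balanced pair $(y,z)$ must have $\kappa(y)\kappa(z)\ne0$, since $G(y)\ne-G(z)$. So there is at most one balanced pair, by (A). These two kinds of pair cannot occur together, so two pairs are of type II.

By (C), the third pair is not of type I. Nor is it a balanced pair $(y,z)$, because $y$ and $z$ would have the same parity and the component $E(y)+E(z)$ of weight $\sigma/2$ would be non-zero. Thus all three pairs $(x_i,w_i)$ are of type II, with $\rho_{x_i}=\sigma/3$.

Let $x_1<x_2<x_3$. These indices have the same parity, and $x_i+w_i$ is independent of $i$ by \eqref{eq:sum}. Put $G_i=G(x_i)$ and $E_i=E(w_i)$. These are real numbers, and the component $G_i+E_i$ is independent of $i$. Since $\alpha_1^2>2$, we have $0<G_{i+1}/G_i<1/2$, and either all $E_i$ vanish or $0<E_i/E_{i+1}<1/2$. Therefore
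$$
|G_1-G_2|>|G_2|>|G_2-G_3|=|E_2-E_3|\ge|E_2|\ge|E_1-E_2|=|G_1-G_2|.
$$
This contradiction proves Theorem \ref{th:quad}.\qed

\section{Parametrization of the triples}\label{sec:lines}

We prove Theorem \ref{th:triple}(i). Now $k\ge2$ and all $p_i$ are constant. Let $N$ be the number of roots of unity in $K$, which is even. The group $\Gamma_0$ generated by $\alpha_1^N,\dots,\alpha_k^N$ is torsion-free and stable under the Galois group. A basis $\beta=(\beta_1,\dots,\beta_r)$ of $\Gamma_0$ can be computed \cite{Ma}. Write $\alpha_i^N=\beta^{v_i}$, where $v_1,\dots,v_k\in\Z^r$ are distinct and non-zero. For $0\le j<N$ we have
$$
f(Nq+j)=\Psi_j(\beta^q),\qquad\Psi_j(T)=\sum_{i=1}^kp_i\alpha_i^jT^{v_i}+\kappa(j),
$$
where $T=(T_1,\dots,T_r)$ and $\beta^q=(\beta_1^q,\dots,\beta_r^q)$.

Let $S$ be the set of primes dividing the norm of $\alpha_1\cdots\alpha_k$. For a positive integer $a$, let $a'$ be its largest divisor free of primes from $S$. We need two known theorems.
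\begin{itemize}
\item[(L)] (Levin \cite[Theorem 1.11]{Le}.) Fix $j_1,j_2$ and $\delta>0$. The pairs $(q_1,q_2)$ of positive integers with
$$
\log\gcd\bigl(f(Nq_1+j_1),f(Nq_2+j_2)\bigr)'>\delta\max(q_1,q_2)
$$
lie on finitely many lines.
\item[(Q)] (Corvaja and Zannier \cite{CZ1}, in the case of simple recurrences.) Let $P,Q\in K[T^{\pm1}]$ with $Q\ne0$. If $P(\beta^n)/Q(\beta^n)\in\Z$ for infinitely many $n\ge0$, then $Q$ divides $P$ in $K[T^{\pm1}]$.
\end{itemize}

By a \emph{line} we now mean a family
\begin{equation}\label{eq:line}
x_i(n)=N(r_in+s_i)+j_i\qquad(i=1,2,3),
\end{equation}
taken up to shifts of $n$, where $r_i,s_i,j_i$ are integers with $r_i>0$, $\gcd(r_1,r_2,r_3)=1$ and $0\le j_i<N$. On it we have $f(x_i(n))=P_i(\beta^n)$, where
$$
P_i(T)=\Psi_{j_i}\bigl(\beta_1^{s_i}T_1^{r_i},\dots,\beta_r^{s_i}T_r^{r_i}\bigr).
$$
The line is \emph{admissible} if the three functions $x_i(n)$ are distinct and each $P_i$ divides the product of the other two. This condition is symmetric in the three indices and can be tested. So Theorem \ref{th:triple}(i) follows from the next two lemmas.

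\begin{lemma}\label{le:online}
Every infinite set of solutions of \eqref{eq:triple} that comes from distinct Diophantine triples has an infinite subset whose indices lie on an admissible line.
\end{lemma}

\begin{proof}
By Lemma \ref{le:large} we may assume that $\rho_{x_i}>0$ for $i=1,2,3$. We may also assume that the residues $j_i$ of $x_i$ modulo $N$ are fixed and, after renaming, that $a'\le b'\le c'$.

We claim that $\log f(x_1)'\gg t$. Otherwise $f(x_1)'$ is small along a subsequence. Take $\Gamma$ to contain $S$. Along a further subsequence $f(x_1)$ is then a single term. This contradicts Lemma \ref{le:graded}, since $k\ge2$.

As $a'b'=f(x_1)'$, it follows that $\log c'\ge\log b'\gg t$. Now $b'$ divides $f(x_1)$ and $f(x_3)$, and $c'$ divides $f(x_2)$ and $f(x_3)$. By (L), along a subsequence both $x_1$ and $x_2$ are affine functions of $x_3$, and the slopes are positive and rational. So the indices lie on a line \eqref{eq:line}. The functions $x_i(n)$ are distinct by \eqref{eq:distinct}. For infinitely many $n$, the quotients
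\begin{equation}\label{eq:W}
W_1=\frac{P_1P_2}{P_3},\qquad W_2=\frac{P_1P_3}{P_2},\qquad W_3=\frac{P_2P_3}{P_1}
\end{equation}
take the integer values $a^2,b^2,c^2$ at $\beta^n$. By (Q), the line is admissible.
\end{proof}

\begin{lemma}\label{le:bound}
The admissible lines belong to a computable finite set of lines.
\end{lemma}

\begin{proof}
We first reduce to one variable. Let $\Delta$ be the convex hull of $0,v_1,\dots,v_k$. If $\Delta$ is a segment, put $\Phi=\Delta$. Otherwise let $\Phi$ be an edge of $\Delta$ that does not contain $0$. Such an edge exists, since a point lies on at most two edges of a two-dimensional face. In both cases $\Phi$ contains at least two of the $v_i$, say $v_1$ and $v_2$. Let $\chi\in\Z^r$ be a primitive vector parallel to $\Phi$, and put $\gamma=\beta^\chi$. This number is not a root of unity.

The part of $\Psi_j$ supported on $\Phi$ is a monomial times $G_j(T^\chi)$, where $G_j\in K[U]$ is non-constant and $G_j(0)\ne0$. Let $D=\max_j\deg G_j$. For an admissible line, put
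$$
Q_i(U)=G_{j_i}(\gamma^{s_i}U^{r_i}).
$$
Take a linear form on $\R^r$ whose maximum on $\Delta$ is attained exactly on $\Phi$. The leading part of $P_i$ with respect to this form is a unit times $Q_i(T^\chi)$. Leading parts are multiplicative, so each $Q_i$ divides the product of the other two in $K[U]$.

No two of the $Q_i$ are proportional. To see this, note that the supports of the $\Psi_j$ on $\Phi$ differ at most by the point $0$. If $Q_i$ and $Q_l$ are proportional, then they have equally many terms. So the supports agree, and $r_i=r_l$. The ratio of the coefficients belonging to $v_1$ and $v_2$ then gives
$$
(\alpha_1/\alpha_2)^{Ns_i+j_i}=(\alpha_1/\alpha_2)^{Ns_l+j_l}.
$$
Hence $x_i(n)=x_l(n)$ for all $n$, which means that $i=l$.

Next we bound the $r_i$. Put $g_{il}=\gcd(r_i,r_l)$. The values of $U^{r_i}$ and $U^{r_l}$ determine $U$ up to a $g_{il}$th root of unity, so $Q_i$ and $Q_l$ have at most $D^2g_{il}$ distinct common zeros. On the other hand, $Q_i$ has at least $r_i$ distinct zeros, and each is a zero of one of the other two polynomials. Thus
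\begin{equation}\label{eq:cover}
r_i\le D^2(g_{il}+g_{ih})\qquad\text{whenever }\{i,l,h\}=\{1,2,3\}.
\end{equation}
Assume that $r_1\le r_2\le r_3$. The quotient $Q_2/Q_3$ is a non-constant function of $U^{g_{23}}$ with no zero or pole at $0$. So it has at least $g_{23}$ distinct zeros and poles in $\C^*$. All of them are zeros of $Q_1$, because $Q_1Q_2/Q_3$ and $Q_1Q_3/Q_2$ are polynomials. Hence $g_{23}\le Dr_1$, and \eqref{eq:cover} gives $r_3\le2D^3r_1$.

By \eqref{eq:cover} again, for each $i$ there is an $l\ne i$ with $g_{il}\ge r_3/(4D^5)$. So at least two of $g_{12},g_{13},g_{23}$ satisfy this inequality. Any two of these numbers are coprime divisors of the same $r_i$, so their product is at most $r_3$. We conclude that
$$
r_3\le16D^{10}.
$$

It remains to bound the $s_i$. For at least two of the three sets $\{i,l\}$, the polynomials $Q_i$ and $Q_l$ have a common zero. For such a set there are zeros $\xi$ of $G_{j_i}$ and $\eta$ of $G_{j_l}$ with
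$$
\gamma^{r_ls_i-r_is_l}=\xi^{r_l}\eta^{-r_i}.
$$
As $h(\gamma)>0$, taking heights gives a computable bound for $|r_ls_i-r_is_l|$. Two of these determinants determine $(s_1,s_2,s_3)$ up to an integer multiple of $(r_1,r_2,r_3)$, that is, up to a shift of $n$.
\end{proof}

\section{Linear recurrences with a dominant root}\label{sec:dominant}

We prove Theorem \ref{th:triple}(ii). A \emph{power sum} is a simple linear recurrence with algebraic roots and coefficients. Corvaja and Zannier \cite{CZ2} proved the following. If a power sum with a dominant root of modulus greater than $1$ is a square in a fixed number field for infinitely many $n$, then on some arithmetic progression it is the square of a power sum. We use this in the following form.

\begin{lemma}\label{le:square}
Let $W\in K[T^{\pm1}]$. Suppose that $W(\beta^n)$ has a dominant root and is the square of an integer for infinitely many $n\ge0$. Then $W$ is a monomial times a square in $\overline\Q[T^{\pm1}]$.
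\end{lemma}

\begin{proof}
Multiplying the sequence by a power of $4^n$ makes the dominant root larger than $1$ in modulus. So for some $q\ge1$ and $q_0$, the sequence $W(\beta^{qn+q_0})$ is the square of a power sum. After replacing $q$ by a multiple, the roots of that power sum and the $\beta_i^q$ generate a torsion-free group $\Gamma_1$. Then $W$ becomes a square in the group ring $\overline\Q[\Gamma_1]$ under the substitution $T_i\mapsto\beta_i^{q_0}[\beta_i^q]$. This substitution is the pull-back by a translate of a surjective homomorphism of tori. Such a map is smooth and surjective, so it preserves the multiplicities in a divisor. Hence every irreducible factor of $W$ has even multiplicity.
\end{proof}

Suppose now that $(u_n)$ has a dominant root. Its modulus exceeds $1$, so $|f(n)|$ is strictly increasing from a computable point on. We go through the admissible lines one at a time. At each step we discard only families that contain finitely many Diophantine triples.

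Each $P_i(\beta^n)$ has a dominant root. Leading parts with respect to the linear form $v\mapsto\log|\beta^v|$ are multiplicative, so the same holds for the Laurent polynomials $W_i$ in \eqref{eq:W}. By Lemma \ref{le:square} we may discard the line unless each $W_i$ is a monomial times a square. If they all are, we treat even and odd $n$ separately and replace $n$ by $2n$ or $2n+1$. We obtain explicit power sums $A,B,C$ with roots in $\Gamma_0$, each with a dominant root, such that
$$
A^2=\frac{f(x_1)f(x_2)}{f(x_3)},\qquad B^2=\frac{f(x_1)f(x_3)}{f(x_2)},\qquad C^2=\frac{f(x_2)f(x_3)}{f(x_1)}.
$$
For $n$ beyond a computable bound, the three numbers $f(x_i(n))$ are non-zero and distinct. Such an $n$ gives a Diophantine triple if and only if these three numbers are positive and $A(n),B(n),C(n)\in\Z$. The triple is then $\{|A(n)|,|B(n)|,|C(n)|\}$.

Suppose that $A(n)\in\Z$ for infinitely many $n$. For every automorphism $\tau$ of $\overline\Q$, the power sum $\tau(A)-A$ has its roots in the torsion-free group $\Gamma_0$ and has infinitely many zeros. It vanishes identically, by the Skolem--Mahler--Lech theorem. So $A$ is Galois invariant. Furthermore, \cite[Theorem 2]{Ev} implies that for every place $v$
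$$
\log|A(n)|_v=n\log\max_\lambda|\lambda|_v+o(n),
$$
where $\lambda$ runs over the roots of $A$. Applied at the finite places, this shows that the roots of $A$ are algebraic integers. Both properties can be tested, and we discard the family unless $A$, $B$ and $C$ all have them.

In a remaining family, there is a computable positive integer $M$ such that $MA$, $MB$ and $MC$ are integer linear recurrences. They are ultimately periodic modulo $M$. The sequences $A,B,C$ and $f(x_i(n))$ are real and have dominant roots, which are therefore real. So from a computable point on, their signs depend only on the parity of $n$.

It follows that, up to a finite set, the $n$ that give triples form a computable finite union of arithmetic progressions on which all signs are constant. We restrict $A,B,C$ to each progression and change signs to make them positive. Each resulting family is infinite, because $|f(x_1(n))|\to\infty$. These families form the required list.\qed

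\begin{remark}
Apart from fixing signs and ensuring distinctness, the dominant root was needed only for Lemma \ref{le:square}. Without it, that lemma is a consequence of Vojta's conjecture, a proof of which has just been announced \cite{OA}. Nothing in this paper depends on that announcement.
\end{remark}

\section{Linear recurrences of fixed order}\label{sec:size}

We prove Theorem \ref{th:size}. Let $\{a_1,\dots,a_m\}$ be a Diophantine tuple and put $\lambda=a_2/a_1$. Then $\lambda>0$ and $\lambda\ne1$. The elements $a_3,\dots,a_m$ give $m-2$ distinct solutions $(y,z)$ of
\begin{equation}\label{eq:ratio}
f(z)-\lambda f(y)=0.
\end{equation}
Fix the parities of $y$ and $z$. By \eqref{eq:binet}, the left-hand side is then a sum of at most $M=2d+2$ non-zero summands. For each solution choose a partition of them into minimal vanishing subsums, which we call blocks. Record the partition and the ratios of the summands within each block.

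Amoroso and Viada \cite[Theorem 6.2]{AV} proved that an equation $c_1g_1+\dots+c_ng_n=1$, with $(g_1,\dots,g_n)$ in a group of rank $\varrho$, has at most $(8n)^{4n^4(n+\varrho+1)}$ solutions without a vanishing subsum. Here $\varrho\le2$. So a block with $b$ summands admits at most $(8M)^{8b^5}$ systems of ratios. Counting parities and partitions too, there are at most $4M^M(8M)^{8M^5}$ records.

We claim that a record belongs to only one solution. Suppose that it belongs to both $(y,z)$ and $(y+r,z+s)$, with $(r,s)\ne(0,0)$. Attach the vector $re_i$ to the $i$th summand of $f(y)$ and the vector $se_i$ to the $i$th summand of $f(z)$, where $i=0$ refers to $\kappa$. Summands in the same block carry the same vector.

Suppose that $r\ne0$; the case $s\ne0$ is symmetric. The summands of $f(y)$ carry distinct vectors, so each shares its block with a summand of $f(z)$. As $re_1\ne0$, this forces $s\ne0$. So every block consists of one summand from each side, and
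$$
\{re_1,\dots,re_k\}=\{se_1,\dots,se_k\}.
$$
Comparing norms gives $r=\pm s$. If $r=s$, then $\alpha_i^z=\lambda\alpha_i^y$ for $i=1,2$. By non-degeneracy $y=z$, and so $\lambda=1$. If $r=-s$, then $e_j=-e_1$ for some $j$, and two of the blocks give
$$
p_1\alpha_1^z=\lambda p_j\alpha_j^y,\qquad p_j\alpha_j^z=\lambda p_1\alpha_1^y.
$$
So $\lambda^2=(\alpha_1\alpha_j)^{z-y}$ is a root of unity, and again $\lambda=1$. This proves the claim. Therefore
$$
m\le2+4M^M(8M)^{8M^5}\le(8M)^{9M^5},
$$
which is the stated bound.\qed

\section{Degenerate linear recurrences}\label{sec:undec}

We prove Theorem \ref{th:undec}. Fuchs and Heintze \cite{FH} observed that interlacing three suitable recurrences produces infinitely many triples. We interlace one recurrence for each pair of elements of the tuple, and use square classes to force every pair to use its own recurrence.

Let $m\ge5$ and $N=\binom m2$. A \emph{labelling} of the complete graph on $\{1,\dots,m\}$ assigns to each edge $ij$ a sequence $(P_{ij}(n))_{n\ge0}$ of positive integers, such that $P_{12}=P_{13}=P_{23}=1$. A \emph{solution} of the labelling is a vector $(s_1,\dots,s_m)$ of positive integers such that $s_is_j$ is a term of $P_{ij}$ for all $i\ne j$. Let $\pi_1,\dots,\pi_m$ be distinct primes, and let $\iota$ be a bijection from the set of edges to $\{0,\dots,N-1\}$. Define
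\begin{equation}\label{eq:interlace}
u_{Nn+\iota(ij)}=1+\pi_i\pi_jP_{ij}(n)^2.
\end{equation}

\begin{lemma}\label{le:label}
The Diophantine $m$-tuples with values in \eqref{eq:interlace} are exactly the sets $\{\pi_1s_1^2,\dots,\pi_ms_m^2\}$, where $(s_1,\dots,s_m)$ is a solution of the labelling.
\end{lemma}

\begin{proof}
These sets are clearly Diophantine $m$-tuples. Conversely, take a Diophantine $m$-tuple and fix an element $a$ of it. For each other element $b$, the squarefree part of $ab$ is $\pi_i\pi_j$ for some edge $ij$. If $b$ and $c$ are two such elements, then the squarefree part of $bc$ is also a product of two primes. So the edges belonging to $b$ and $c$ have exactly one vertex in common. We obtain $m-1\ge4$ distinct edges that meet pairwise, and these must be all the edges at one vertex.

We can therefore number the elements $a_1,\dots,a_m$ so that $a_ia_j$ has squarefree part $\pi_i\pi_j$ for all $i\ne j$. Put $s_i=\sqrt{a_i/\pi_i}>0$. By \eqref{eq:interlace}, $s_is_j$ is a term of $P_{ij}$. The equations $s_1s_2=s_1s_3=s_2s_3=1$ give $s_1=1$. Hence $s_j=s_1s_j$ is an integer for every $j$.
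\end{proof}

We next put Hilbert's tenth problem into a suitable form. All unknowns range over the non-negative integers. We use two kinds of relation, each between distinct unknowns:
\begin{itemize}
\item[(U)] $\eta=P(\xi)$, where $P$ is $X^2$, $2X$ or a non-negative integer constant;
\item[(M)] $M(\xi,\eta,\zeta)$, which means that $\xi+\zeta=2\eta$ and $\eta\ge2\xi$.
\end{itemize}
Let $\mathcal H$ be a recursively enumerable set of non-negative integers that is not recursive.

\begin{lemma}\label{le:system}
There is a finite system $\Sigma_e$ of relations \textup{(U)} and \textup{(M)}, depending on $e$ only through the value $e$ of one constant, which is solvable if and only if $e\in\mathcal H$.
\end{lemma}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial equation with parameter $e$ that is solvable if and only if $e\in\mathcal H$. Write it with non-negative coefficients on both sides, and introduce an unknown for each intermediate result. Products can be eliminated by means of $(\xi+\eta)^2=\xi^2+\eta^2+2\xi\eta$. What remains is a system of relations (U) and additions $\xi+\eta=\zeta$.

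Now $\xi+\eta=\zeta$ holds if and only if there are $\lambda,\lambda',\mu,\mu'$ with
$$
M(2\zeta,\lambda,\mu),\qquad M(2\eta,\lambda',\mu),\qquad M(2\xi,\lambda,\mu'),\qquad M(0,\lambda',\mu').
$$
Indeed, these relations imply $\zeta-\eta=\lambda-\lambda'=\xi$. Conversely, take $\lambda'$ large and put $\lambda=\lambda'+\xi$, $\mu=2\lambda'-2\eta$ and $\mu'=2\lambda'$. Finally, we replace $2\zeta$, $2\eta$, $2\xi$ and $0$ by new unknowns defined by relations (U).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:undec}]
We turn $\Sigma_e$ into a labelling. Besides $1,2,3$, take one vertex for each unknown, one vertex for each relation, and at least one idle vertex. The least possible number $m_0\ge5$ of vertices does not depend on $e$, and every $m\ge m_0$ is possible. The labels other than $P_{12}=P_{13}=P_{23}=1$ are as follows.

\smallskip

\emph{Unknowns.} The edge from $1$ to the vertex of an unknown $\xi$ has label $2^n$. Every solution has $s_1=1$, so the value at this vertex is a power of $2$. We write it as $2^\xi$.

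\smallskip

\emph{Relations} (U). The edges from the vertex of $\eta=P(\xi)$ to $1$, $\xi$ and $\eta$ have the labels
$$
2n+1,\qquad 2^n(2P(n)+1),\qquad 2^n(2n+1),
$$
respectively. The first says that the value $s$ at this vertex is odd. Comparing powers of $2$, the second then says that $s=2P(\xi)+1$, and the third that $s=2\eta+1$. So a suitable $s$ exists if and only if $\eta=P(\xi)$.

\smallskip

\emph{Relations} (M). The edges from the vertex of $M(\xi,\eta,\zeta)$ to $\xi$, $\eta$ and $\zeta$ have the labels
$$
6^n,\qquad12^n,\qquad24^n,
$$
respectively. They say that the value at this vertex is $2^j3^l$, where $j,l\ge0$ and
$$
j+\xi=l,\qquad j+\eta=2l,\qquad j+\zeta=3l.
$$
This forces $l=\eta-\xi$ and $j=\eta-2\xi$. So a suitable value exists if and only if $M(\xi,\eta,\zeta)$ holds.

\smallskip

\emph{All other edges} have the label $n+1$, which imposes no condition.

\smallskip

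The labelling has a solution if and only if $\Sigma_e$ is solvable. In that case it has infinitely many, because the value at an idle vertex is arbitrary. By Lemmas \ref{le:label} and \ref{le:system}, the sequence \eqref{eq:interlace} has infinitely many Diophantine $m$-tuples if $e\in\mathcal H$, and none if $e\notin\mathcal H$.

Each $P_{ij}(n)^2$ is a polynomial of degree at most $2$, or $4^n$ times a polynomial of degree at most $4$, or one of $36^n$, $144^n$, $576^n$. So \eqref{eq:interlace} satisfies the recurrence with characteristic polynomial \eqref{eq:charpoly}. Its initial values can be computed from $e$. An algorithm for either problem in Theorem \ref{th:undec} would therefore decide membership in $\mathcal H$.
\end{proof}

\begin{remark}
We do not know the least $m$ for which finiteness is undecidable, but for degenerate sequences the case $m=3$ already contains a well-known problem. Let
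\begin{gather*}
u_{3n}=1+15\cdot4^n(2n+1)^8,\qquad u_{3n+1}=1+21\cdot4^n(4^n-1)^2,\\
u_{3n+2}=1+35(4^n-1)^2.
\end{gather*}
This sequence has infinitely many Diophantine triples if and only if there are infinitely many Wieferich primes, that is, primes $p$ with $p^2\mid2^{p-1}-1$.

To see this, note that $(ab)(ac)(bc)$ is a square. So after renaming, $ab+1=u_{3x}$, $ac+1=u_{3y+1}$ and $bc+1=u_{3z+2}$, with $y,z\ge1$. Since $bc$ is odd, $x=y$. Then
$$
a=3\cdot4^x(2x+1)^4\,\frac{4^x-1}{4^z-1},\qquad b=5(2x+1)^4\,\frac{4^z-1}{4^x-1}.
$$
If $z\ne x$, then $\gcd(4^x-1,4^z-1)\le2^{\max(x,z)}-1$. So the integrality of $a$ and $b$ forces $2^{\max(x,z)}\le5(2x+1)^4$, which leaves finitely many cases. If $z=x$, put $q=2x+1$. Then $c=7(2^{q-1}-1)^2/q^4$, which is an integer exactly when $q^2\mid2^{q-1}-1$. This holds for every Wieferich prime $q$. Conversely, if it holds and $p^j\mid q$, then $p^{2j}\mid2^{p-1}-1$, because $p\nmid q-1$. So finitely many Wieferich primes allow only finitely many $q$.
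\end{remark}

\end{document}
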